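\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}

\title{\bf Median Regularity at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which functionals have a locally median regular estimator that converges at the optimal rate. For a functional with a homogeneous local expansion, such an estimator exists if and only if the leading term is a monotone function of a homogeneous Hilbert--Schmidt polynomial. Classical regularity requires this term to be linear. The proof turns mean unbiased estimators into exactly median unbiased ones. It also gives rate optimal median regular estimators for every analytic function of an asymptotically normal parameter. For every U-statistic parameter with a bounded kernel, it gives intervals that have coverage exactly $1-\alpha$ under every distribution, adapt to degeneracy, and are otherwise efficient.
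\end{abstract}

\section{Introduction}
Classical theory ties inference for a functional to its smoothness. Suppose a functional has a regular estimator, one whose limit law is the same under all local alternatives. Then, under a mild joint convergence condition, its pathwise derivative is linear and is represented by an influence function \citep{vdv91}. Many functionals fall outside this theory at the points of greatest interest. Norms, maxima and largest eigenvalues have kinks. Squared distances and mediation effects have vanishing gradients at a null hypothesis.

\citet{kbw22} replaced regularity by \emph{median regularity}, which asks only that the median bias vanish uniformly over the model. They proved that honest confidence intervals exist exactly when a median regular estimator does. Their estimator is a random endpoint of an interval whose level tends to one, so it typically converges more slowly than the problem allows. They left optimal constructions open, and their theory has no counterpart of the differentiability theorem.

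The existing evidence suggests that little is possible beyond the classical case. \citet{hp12} rule out locally quantile unbiased estimation at a kink, provided the limiting distribution function has a positive derivative at zero. \citet{bn26} rule it out where the gradient vanishes, provided this derivative is bounded below over all local alternatives. Positive results cover specially structured families \citep{pf79} and individual examples, such as the positive part of a normal mean.

Which functionals, then, have a median regular estimator at the optimal rate? We show that \emph{polynomials} play the role that linear maps play in the classical theory. The resulting condition is necessary and sufficient, allows infinite dimensional models, and assumes no smoothness of the limit laws. It shows that the side conditions in both impossibility theorems are essential: mediation effects and Euclidean norms can be handled, while maxima and $\ell_1$ norms cannot. We then give a version of the construction that is uniform over the model, and another that is exact in finite samples. Throughout, the observations are independent and identically distributed, and estimators are real valued and may be randomized.

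\section{Definitions and Main Results}
Let $X_1,\ldots,X_n$ have distribution $P\in\mathcal P$, and let $\theta(P)$ be a real functional. Following \citet{kbw22}, $\widehat\theta_n$ is median regular for $\mathcal P$ if
\[
\liminf_{n\to\infty}\,\inf_{P\in\mathcal P}\,\min\left\{\PP_P(\widehat\theta_n\le\theta(P)),\,\PP_P(\widehat\theta_n\ge\theta(P))\right\}\ge\frac12 .
\]
To discuss rates, fix $P\in\mathcal P$ with $L_2(P)$ separable. Let $H$ be a linear space of mean zero functions in $L_2(P)$, with norm $|\cdot|$ and closure $\overline H$. For each $h\in H$, let $t\mapsto P_{t,h}\in\mathcal P$ be a path that is differentiable in quadratic mean at $P$ with score $h$, with $P_{t,0}=P$. We assume that for some $r>0$,
\begin{equation}\label{eq:expansion}
\lim_{t\downarrow0}\frac{\theta(P_{t,h})-\theta(P)}{t^r}=\kappa(h)\qquad\mbox{for all }h\in H,
\end{equation}
where $\kappa$ is not identically zero, is continuous on finite dimensional subspaces, and satisfies $\kappa(ch)=c^r\kappa(h)$ for $c>0$. Directionally differentiable functionals have $r=1$. A smooth functional with zero gradient and nonzero Hessian has $r=2$.

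Write $Q_{n,h}=P_{1/\sqrt n,h}$. The product measures $Q_{n,h}^n$ and $P^n$ are contiguous, so no estimator has error $o_P(n^{-r/2})$ under every $Q_{n,h}$. In this sense $n^{-r/2}$ is the optimal rate.

\begin{definition}
Let $\tau\in(0,1)$. An estimator sequence is \textbf{$\tau$-regular at $P$} if, for every $h\in H$, the sequence $n^{r/2}\{\widehat\theta_n-\theta(Q_{n,h})\}$ is tight under $Q_{n,h}$, and each of its subsequential limit laws $\mathcal L$ satisfies
\[
\mathcal L(-\infty,0]\ge\tau\quad\mbox{and}\quad\mathcal L[0,\infty)\ge1-\tau .
\]
\end{definition}
The case $\tau=1/2$ is local median regularity at the optimal rate. By contiguity and the portmanteau theorem, it holds for every median regular estimator whose error under $P$ is $O_P(n^{-r/2})$. Other values of $\tau$ describe one-sided confidence bounds that are neither liberal nor conservative.

\begin{definition}
The map $\kappa$ is of \textbf{polynomial type} if there are an integer $m\ge1$, numbers $a,b\ge0$ and a function $f\in L_2(P^m)$ such that, for all $h\in H$,
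\begin{equation}\label{eq:type}
\kappa(h)=a\,q(h)_+^{r/m}-b\,q(h)_-^{r/m},\qquad q(h)=\int f(x_1,\ldots,x_m)\,h(x_1)\cdots h(x_m)\,dP^m .
\end{equation}
Here $y_\pm=\max\{\pm y,0\}$.
\end{definition}
In coordinates, $q$ is a homogeneous polynomial with square summable coefficients. In finite dimensions, it is an arbitrary homogeneous polynomial. Pathwise differentiability is the case $r=m=1$ and $a=b$. Our main result follows; all proofs are in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:main}
Under~\eqref{eq:expansion}, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item There is a $1/2$-regular estimator sequence at $P$.
\item For some $\tau\in(0,1)$, there is a $\tau$-regular estimator sequence at $P$.
\item For every $\tau\in(0,1)$, there is a $\tau$-regular estimator sequence at $P$.
\item The map $\kappa$ is of polynomial type.
\end{enumerate}
If~\eqref{eq:type} holds with $a,b>0$, which can be arranged whenever $q\ge0$, then the estimator in (3) can be chosen to have continuous limit laws. In that case $\PP_{Q_{n,h}}(\widehat\theta_n\le\theta(Q_{n,h}))\to\tau$ for every $h\in H$.
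\end{thm}

The condition is easy to check. In the first four examples below, $H$ is identified with $\R^d$.
\begin{enumerate}
\item The positive part $\kappa(h)=(h_1)_+$ is of polynomial type, with $m=1$ and $b=0$.
\item Every leading term of a Taylor expansion is of polynomial type. This includes the mediation effect $\kappa(h)=h_1h_2$.
\item For $d\ge2$ and $1\le p<\infty$, the $\ell_p$ norm is of polynomial type if and only if $p$ is an even integer. Indeed, $(1+|x|^p)^{m/p}=1+(m/p)|x|^p+o(|x|^p)$ must be a polynomial in $x$.
\item If $r=1$ and $\kappa$ is piecewise linear, then $q$ agrees with a multiple of $\ell^m$ on an open cone, for some linear $\ell$, and hence everywhere. So $\kappa$ must be $a\ell_+-b\ell_-$ or $\pm|\ell|$. This excludes $\max\{h_1,h_2\}$ and, by restriction to diagonal matrices, the largest eigenvalue at a tie.
\item For a nonzero bounded operator $A$ on $\overline H$, the map $\kappa(h)=|Ah|$ is of polynomial type if and only if $A^*A$ is Hilbert--Schmidt. Indeed, where $\kappa>0$, the Hessian of $\kappa^m$ is a positive multiple of $A^*A$ plus an operator of rank at most one. The maximum mean discrepancy with a bounded kernel therefore qualifies at the null.
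\end{enumerate}
The proof shows that, when $\kappa$ takes a positive value, the limit law under $P$ gives mass of order $t^{m/r}$ to $(0,t]$ as $t\downarrow0$. For $r=1$, the condition of \citet{hp12} thus singles out $m=1$. The condition of \citet{bn26} fails for our estimator because its spread, like that of the plug-in estimator, grows with the gradient of $q$ at $h$.

\paragraph{Uniform version.}
The estimator in Theorem~\ref{thm:main} may depend on the base point $P$. For smooth functions of a finite dimensional parameter, a single estimator works everywhere. Call $Z_n$ \emph{uniformly tight} if $\limsup_n\sup_{P\in\mathcal P}\PP_P(|Z_n|>\lambda)\to0$ as $\lambda\to\infty$. Write $\|D^jg\|$ for the Euclidean norm of the array of $j$-th derivatives of $g$.

\begin{thm}\label{thm:smooth}
Let $\theta(P)=g(\mu(P))$, where $\mu(P)$ lies in a compact set $\mathcal K\subset\R^d$. Let $\Sigma(P)$ range over a compact set of positive definite matrices. Suppose there are estimators such that, along every sequence $P_n\in\mathcal P$,
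\[
\sqrt n\,\Sigma(P_n)^{-1/2}\{\widehat\mu_n-\mu(P_n)\}\overset d\to N(0,I_d),\qquad\widehat\Sigma_n-\Sigma(P_n)\overset p\to0 .
\]
Suppose $g$ is $C^{m+1}$ near $\mathcal K$, and $\sum_{j=1}^m\|D^jg\|>0$ on $\mathcal K$. Set
\[
\omega_n(P)=\sum_{j=1}^mn^{-j/2}\|D^jg(\mu(P))\| .
\]
Then for every $\tau\in(0,1)$ there is an estimator $\widehat\theta_n$, with a continuous distribution, such that
\[
\sup_{P\in\mathcal P}\left|\PP_P(\widehat\theta_n\le\theta(P))-\tau\right|\to0\quad\mbox{and}\quad\frac{\widehat\theta_n-\theta(P)}{\omega_n(P)}\mbox{ is uniformly tight.}
\]
\end{thm}
By compactness, the condition on $g$ holds for some $m$ whenever $g$ is analytic and nonconstant on a connected neighborhood of $\mathcal K$. The rate $\omega_n(P)$ is the order of the oscillation of $g$ within distance $n^{-1/2}$ of $\mu(P)$. The estimator thus adapts to every order of degeneracy, and it is median regular when $\tau=1/2$.

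Together, the two theorems settle the uniform problem for norms. In the setting of Theorem~\ref{thm:smooth}, suppose $\mu(P)=0$ at some $P$ where $\mu$ has a linear pathwise derivative onto $\R^d$. Then \emph{a norm $\|\mu(\cdot)\|_*$ has a uniformly $\sqrt n$-consistent median regular estimator if and only if some even power of $\|\cdot\|_*$ is a polynomial.} Necessity is Theorem~\ref{thm:main}. For sufficiency, apply Theorem~\ref{thm:smooth} to $g=\|\cdot\|_*^m$, for which $\omega_n\lesssim n^{-1/2}(\|\mu\|_*+n^{-1/2})^{m-1}$, and take the $m$-th root of the positive part of the estimator.

\paragraph{Finite sample version and efficiency.}
For polynomial functionals of $P$ itself, the median bias can be removed entirely. Let $\psi:\mathcal X^k\to[0,1]$ be symmetric and measurable, and let $\mathcal P$ contain all distributions on $\mathcal X$. Define
\begin{equation}\label{eq:U}
\theta(P)=\int\psi\,dP^k,\qquad\varphi_P(x)=\int\psi(x,\cdot)\,dP^{k-1}-\theta(P),\qquad\sigma^2(P)=k^2\int\varphi_P^2\,dP .
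\end{equation}
Let $U_n$ be the U-statistic with kernel $\psi$, and let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:exact}
For the functional~\eqref{eq:U} and any $\alpha\in(0,1)$, there are an estimator $\widehat\theta_n$ and an interval $\widehat{\mathrm{CI}}_n$ with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item For every $P$ and every $n\ge2k\lceil\log_2(2/\alpha)\rceil$,
\[
\PP_P(\widehat\theta_n\le\theta(P))=\PP_P(\widehat\theta_n\ge\theta(P))=\frac12,\qquad\PP_P(\theta(P)\in\widehat{\mathrm{CI}}_n)=1-\alpha .
\]
\item The error of $\widehat\theta_n$ and the width of $\widehat{\mathrm{CI}}_n$, divided by $\sigma(P)/\sqrt n+1/n$, are uniformly tight.
\item If $\sigma(P)>0$, then $\widehat\theta_n=U_n+o_P(n^{-1/2})$, and the endpoints of $\widehat{\mathrm{CI}}_n$ are
\[
U_n\pm\Phi^{-1}(1-\alpha/2)\,\sigma(P)/\sqrt n+o_P(n^{-1/2}).
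\]
\end{enumerate}
\end{thm}
The statements in (1) are equalities, and (3) is the semiparametric efficiency bound. The term $1/n$ in (2) cannot be improved in general, since it is the optimal rate for a squared mean at zero. The result of \citet{bs56} shows that the bound on $\psi$ cannot simply be dropped.

\citet[Section 3.4.2]{sw26} list as unsolved the construction of intervals for quadratic parameters with uniformly correct coverage, width $n^{-1/2}$ away from the null, and width $n^{-1}$ at the null. Theorem~\ref{thm:exact} gives such intervals for all bounded kernels, including those of the squared maximum mean discrepancy and the Hilbert--Schmidt independence criterion. See \citet{lm26} for related asymptotic results. For $k=1$, intervals that are efficient and have coverage \emph{at least} $1-\alpha$ are known \citep{rw00,mr26}.

\paragraph{Origins of the arguments.}
Studying a limit experiment as $h\to0$ follows \citet{hp12}. Building a test whose power function contains the null constraint as a factor goes back to \citet{wi58} and \citet{li68}; \citet{mc25} characterizes unbiased multinomial tests through separating polynomials. An estimator requires more than such tests: they must be monotone in the hypothesized value and work at the right scale. Lemma~\ref{lem:convert} achieves this. The Gaussian split in Lemma~\ref{lem:gauss} is known as data fission \citep{ldwr21}. Lemma~\ref{lem:bet}, which is needed only for efficiency, is a smoothed form of the Gaussian-efficient betting of \citet{mr26}.

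\section{Proofs of the Theorems}\label{sec:proofs}
We write $\|Z\|_p$ for the $L_p$ norm of a random variable. We use the Gaussian concentration and Poincar\'e inequalities, and the Efron--Stein and bounded differences inequalities \citep{blm13}. We also use hypercontractivity: a polynomial $Z$ of degree at most $m$ in independent standard Gaussian or Rademacher variables satisfies $\|Z\|_8\le7^{m/2}\|Z\|_2$ \citep{od14}. The letter $c$ denotes positive constants that may change from line to line.

\subsection{Intermediate Lemmas}
The first lemma converts mean unbiasedness into quantile unbiasedness. Fix $\tau\in(0,1)$. Let $\Psi$ be the standard Cauchy distribution function, shifted so that $\Psi(0)=\tau$, and put
\[
\gamma(u)=\frac{\Psi(u)-\tau}{u}=\int_0^1\Psi'(vu)\,dv .
\]

\begin{lemma}\label{lem:convert}
Let $X$ be the data, and let $\xi$ be an independent variable with a known law. Let $C$, $Y$ and $S>0$ be functions of $(X,\xi)$. Suppose that, for some $M\ge1$,
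\begin{enumerate}[label=(\alph*)]
\item $Y$ is integrable and $\E[Y\mid C,S]=\theta$;
\item for each value of $X$, there are numbers $C_0$ and $S_0>0$ such that each of
\[
\frac{C-C_0}{S_0},\qquad\frac{Y-C_0}{S_0},\qquad\frac S{S_0},\qquad\frac{S_0}S
\]
has $L_8$ norm at most $M$ with respect to $\xi$.
\end{enumerate}
There is a constant $K=K(\tau,M)\ge1$ such that, with $u=(t-C)/(KS)$,
\begin{equation}\label{eq:G}
G(t\mid X)=\tau+\E_\xi\left[(t-Y)\frac{\gamma(u)}{KS}\right]
\end{equation}
is a distribution function in $t$, with density at most $2\E_\xi[\Psi'(u)/(KS)]$. If $T$ is drawn from $G(\cdot\mid X)$, then $\PP(T\le\theta)=\tau$. Moreover, for all $\lambda>0$,
\begin{equation}\label{eq:tail}
\PP(|T-\theta|>\lambda)\le c(\tau,M)\,\frac{\E|C-\theta|+\E S}{\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\gamma$ is smooth and bounded, and it vanishes at $\pm\infty$. Since $\gamma'(u)=\Psi'(u)/u-(\Psi(u)-\tau)/u^2=O(u^{-2})$, we have $|\gamma'|\le c_\tau\Psi'$. Put $D=(C-Y)/S$, so that $\E_\xi|D|\le2M^2$ and
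\begin{equation}\label{eq:G2}
G(t\mid X)=\E_\xi\left[\Psi(u)+D\gamma(u)/K\right].
\end{equation}
By dominated convergence, $G$ has limits $0$ and $1$ at $-\infty$ and $+\infty$. Set $\pi(t)=\Psi'(u)/(KS)$. Condition (b) permits differentiation under the expectation, and gives
\begin{equation}\label{eq:Gprime}
\left|G'(t\mid X)-\E_\xi\pi(t)\right|\le\frac{c_\tau}K\,\E_\xi\left[|D|\pi(t)\right].
\end{equation}

We compare the two expectations, uniformly in $t$ and $K\ge1$. The ratio of $\pi(t)$ to
\[
\ell(t;C,S)=\frac{KS}{K^2S^2+(t-C)^2}
\]
is bounded above and below by constants depending only on $\tau$. The inequality $(t-C_0)^2\le2(t-C)^2+2(C-C_0)^2$ and its counterpart with $C$ and $C_0$ exchanged give
\[
\frac1R\le\frac{\ell(t;C,S)}{\ell(t;C_0,S_0)}\le R,\qquad R=\frac{2\{S^2+S_0^2+(C-C_0)^2\}}{SS_0}.
\]
By (b) and H\"older's inequality, $\E_\xi R\le6M^3$ and $\E_\xi[|D|R]\le12M^5$. By Jensen's inequality, $\E_\xi R^{-1}\ge1/(6M^3)$. Hence
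\[
\E_\xi[|D|\pi(t)]\le c'_\tau M^8\,\E_\xi\pi(t).
\]
For $K=\max\{1,c_\tau c'_\tau M^8\}$, inequality~\eqref{eq:Gprime} gives $0\le G'(t\mid X)\le2\E_\xi\pi(t)$.

At $t=\theta$, the variable inside the expectation in~\eqref{eq:G} is integrable by~\eqref{eq:G2}. It is $\theta-Y$ times a function of $(C,S)$, so it has mean zero by (a). Thus $\PP(T\le\theta)=\tau$. Finally, the density bound shows that the law of $T$ is at most twice that of $C+KS\zeta$, where $\zeta\sim\Psi$ is independent of $(C,S)$. Markov's inequality and the bound $\PP(|\zeta|>x)\le c_\tau/x$ give~\eqref{eq:tail}.
\end{proof}

The next lemma treats all polynomials of a Gaussian mean. Its constant does not depend on the dimension.

\begin{lemma}\label{lem:gauss}
Let $X\sim N(h,I_d)$. For each nonconstant polynomial $p$ of degree at most $m$, there is a conditional distribution function $G_p(t\mid x)$ such that $T\sim G_p(\cdot\mid X)$ has a density and satisfies, for all $h\in\R^d$ and $\lambda>0$,
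\[
\PP_h(T\le p(h))=\tau,\qquad\PP_h(|T-p(h)|>\lambda v(h))\le\frac{c(\tau,m)}\lambda,\qquad v(h)^2=\sum_{j=1}^m\|D^jp(h)\|^2 .
\]
If $p$ has degree $m$, the density is at most $1/\|D^mp\|$. The function $G_p(t\mid x)$ is jointly continuous in $(p,t,x)$. For $a>0$, $b\in\R$ and $z\in\R^d$,
\begin{equation}\label{eq:equiv}
G_{ap+b}(at+b\mid x)=G_p(t\mid x),\qquad G_{p(z+\cdot)}(t\mid x)=G_p(t\mid z+x).
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi\sim N(0,I_d)$. Then $A=X+\xi$ and $B=X-\xi$ are independent $N(h,2I_d)$ vectors. Let $\widetilde p=\sum_{i\ge0}(-\nabla^2)^ip/i!$, where $\nabla^2$ is the Laplacian. This is a nonconstant polynomial with $\E\widetilde p(B)=p(h)$. Define
\[
s(y)^2=\sum_{j=1}^m\|D^j\widetilde p(y)\|^2>0,\qquad C=\widetilde p(A),\qquad Y=\widetilde p(B),\qquad S=s(A).
\]
Condition (a) of Lemma~\ref{lem:convert} holds by independence.

Because $D^{m+1}\widetilde p=0$, the derivative of $(D\widetilde p,\ldots,D^m\widetilde p)$ in any unit direction has norm at most $s$. Therefore $\log s$ is $1$-Lipschitz. Fix $X$, and put $S_0=\exp(\E_\xi\log S)$ and $C_0=\E_\xi C$. Gaussian concentration gives $\E_\xi(S/S_0)^{\pm8}\le e^{32}$. The Poincar\'e inequality gives $\Var_\xi C\le\E_\xi S^2\le e^8S_0^2$, and hypercontractivity then gives $\|C-C_0\|_8\le7^{m/2}e^4S_0$. The symmetry $\xi\mapsto-\xi$ gives the same bound for $Y$. So (b) holds with $M=7^{m/2}e^4$, and we let $G_p$ be~\eqref{eq:G}.

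If $w$ is a polynomial and $\overline w(h)=\E w(A)$, its Hermite expansion gives
\[
\E w(A)^2=\sum_{i\ge0}\frac{2^i}{i!}\|D^i\overline w(h)\|^2 .
\]
Applying this to $\widetilde p$ and to its derivatives yields $\E(C-p(h))^2+\E S^2\le c(m)v(h)^2$. The tail bound now follows from~\eqref{eq:tail}. The density bound follows from $S\ge\|D^m\widetilde p\|=\|D^mp\|$ and $\Psi'\le1/2$.

The identities~\eqref{eq:equiv} are immediate from the construction. Continuity follows from~\eqref{eq:G2} by dominated convergence, since $|D|\le|\widetilde p(x+\xi)-\widetilde p(x-\xi)|e^{|\xi|}/s(x)$.
\end{proof}

We next prove the converse in the Gaussian shift experiment. Let $W$ be an isonormal process on $\overline H$ under $\PP_0$, and define $\PP_h$ by
\[
d\PP_h/d\PP_0=\exp\{W(h)-|h|^2/2\}.
\]

\begin{lemma}\label{lem:converse}
Let $\kappa$ have the properties stated after~\eqref{eq:expansion}. Suppose a real random variable $T$ satisfies
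\[
\PP_h(T\le\kappa(h))\ge\tau\quad\mbox{and}\quad\PP_h(T\ge\kappa(h))\ge1-\tau\qquad\mbox{for all }h\in H.
\]
Then $\kappa$ is of polynomial type.
\end{lemma}
\begin{proof}
Replacing $(T,\kappa,\tau)$ by $(-T,-\kappa,1-\tau)$ if necessary, assume that $\kappa$ takes a positive value. Put $F(h)=\tau-\PP_h(T\le0)$. The hypothesis gives
\begin{align}
\PP_h(0<T<\kappa(h))\le F(h)&\le\PP_h(0<T\le\kappa(h))&&\mbox{if }\kappa(h)>0,\label{eq:sandwich}\\
F(h)&\le0&&\mbox{if }\kappa(h)\le0.\label{eq:negative}
\end{align}
The Wiener chaos expansion of $\PP_0(T\le0\mid W)$ \citep{ja97} gives
\[
F(h)=F(0)+\sum_{j\ge1}\langle f_j,h^{\otimes j}\rangle,\qquad f_j\in\overline H^{\otimes j}\subset L_2(P^j),\qquad\sum_{j\ge1}j!\,\|f_j\|^2\le1 .
\]
We also need the following comparison. For fixed $u\in H$ and any fixed $N$, uniformly over events $E$,
\begin{equation}\label{eq:compare}
\PP_{\varepsilon u}(E)=(1+o(1))\PP_0(E)+o(\varepsilon^N)\qquad\mbox{as }\varepsilon\downarrow0.
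\end{equation}
Indeed, the likelihood ratio tends to one uniformly on $\{|W(u)|\le\varepsilon^{-1/2}\}$, and the complement has probability $o(\varepsilon^N)$ under both measures.

Take $h=\varepsilon u$ with $\kappa(u)>0$ in~\eqref{eq:sandwich}, and let $\varepsilon\downarrow0$. This shows that $F(0)=0$, so $\PP_0(T>0)=1-\tau>0$. Suppose $F$ vanished on $H$. Since $\kappa$ is unbounded above and the measures $\PP_h$ are equivalent, \eqref{eq:sandwich} would force $\PP_0(T>0)=0$, a contradiction. Hence there is a smallest $m\ge1$ for which $q(h)=\langle f_m,h^{\otimes m}\rangle$ is not identically zero on $H$. For each $u\in H$,
\begin{equation}\label{eq:leading}
F(\varepsilon u)=\varepsilon^mq(u)+o(\varepsilon^m).
\end{equation}

Let $\nu(t)=\PP_0(0<T\le t)$, and fix $u$ with $\kappa(u)>0$. Use~\eqref{eq:sandwich}, \eqref{eq:compare} and~\eqref{eq:leading} with $t=\varepsilon^r\kappa(u)$ to obtain
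\[
\limsup_{t\downarrow0}\frac{\nu(t-)}{t^{m/r}}\le\frac{q(u)}{\kappa(u)^{m/r}}\le\liminf_{t\downarrow0}\frac{\nu(t)}{t^{m/r}} .
\]
Because $\nu(t)\le\nu((1+\delta)t-)$ for every $\delta>0$, the ratio $\nu(t)/t^{m/r}$ converges to the middle term. Its limit $\beta\ge0$ does not depend on $u$. Thus $q=\beta\kappa^{m/r}$ on $\{\kappa>0\}$.

Choose $w\in H$ with $q(w)\ne0$. In the span of $u$ and $w$, the set $\{\kappa>0\}$ is open and nonempty, so the polynomial $q$ cannot vanish on it. Hence $\beta>0$. By~\eqref{eq:negative} and~\eqref{eq:leading}, $q\le0$ on $\{\kappa\le0\}$. We conclude that
\[
\kappa_+=(q_+/\beta)^{r/m}.
\]
If $\kappa\ge0$, this proves the lemma with $b=0$.

Otherwise, take $w$ with $\kappa(w)<0$. Then $\PP_{\varepsilon w}(T<0)\ge\tau$ for all $\varepsilon>0$, so $\PP_0(T<0)\ge\tau=\PP_0(T\le0)$. Therefore $T$ has no atom at zero under any $\PP_h$. Apply the preceding argument to $(-T,-\kappa,1-\tau)$. The function $F$ is replaced by $1-\tau-\PP_h(T\ge0)=-F(h)$, so $m$ is unchanged and $q$ is replaced by $-q$. This gives $\kappa_-=(q_-/\beta')^{r/m}$ for some $\beta'>0$.
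\end{proof}

The last two lemmas are used only for Theorem~\ref{thm:exact}. Recall that a U-statistic on $N$ observations equals $\theta+(k/N)\sum_i\varphi_P(X_i)$ plus an orthogonal remainder with second moment at most $c(k)/N^2$ \citep{ho48}.

\begin{lemma}\label{lem:U}
For the functional~\eqref{eq:U} and $n\ge2k$, there is an estimator $T$, with a continuous distribution, such that for every $P$ and $\lambda>0$,
\[
\PP_P(T\le\theta(P))=\frac12,\qquad\PP_P\left(|T-\theta(P)|>\lambda\left\{\frac{\sigma(P)}{\sqrt n}+\frac1n\right\}\right)\le\frac{c(k)}\lambda .
\]
There is also an estimator $\widehat\sigma\ge0$ with $\E_P|\widehat\sigma-\sigma(P)|\le c(k)/\sqrt n$.
\end{lemma}
\begin{proof}
All constants depend only on $k$. Arrange the data in $N=\lfloor n/2\rfloor$ pairs $(X_i^+,X_i^-)$, and let $\xi_1,\ldots,\xi_N$ be independent random signs. Put $A_i=X_i^{\xi_i}$ and $B_i=X_i^{-\xi_i}$. Then $A$ and $B$ are independent samples from $P$. Let $C$ and $Y$ be their U-statistics, let $P_A$ be the empirical measure of $A$, and set
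\[
R^2=\sum_{i=1}^N\varphi_{P_A}(A_i)^2,\qquad S=\frac{1+R}N .
\]
Condition (a) of Lemma~\ref{lem:convert} holds by independence.

We use the following fact. If $A_1,\ldots,A_N$ are independent and the average of their laws is $Q$, then for every $x$,
\begin{equation}\label{eq:fact}
\|\varphi_{P_A}(x)-\varphi_Q(x)\|_8\le c/\sqrt N .
\end{equation}
Indeed, changing one $A_i$ changes $\varphi_{P_A}(x)$ by at most $2k/N$, so the bounded differences inequality controls the fluctuations. Expanding $\E\varphi_{P_A}(x)$ and $\varphi_Q(x)$ over tuples of indices shows that they differ only through tuples with a repeated index, and hence by at most $c/N$.

To verify (b), fix the data, and let $Q$ be the empirical measure of all $2N$ points. This is the average law of the $A_i$ under $\xi$. Define
\[
V=\frac12\sum_{i,\pm}\varphi_Q(X_i^\pm)^2,\qquad\Gamma^2=\sum_{i,\pm}\left\{\varphi_{P_A}(X_i^\pm)-\varphi_Q(X_i^\pm)\right\}^2,\qquad S_0=\frac{1+\sqrt V}N .
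\]
By~\eqref{eq:fact} and Minkowski's inequality, $\|\Gamma\|_8\le c$. Next, $\sum_i\varphi_Q(A_i)^2=V+\sum_i\xi_id_i$, where $d_i=\{\varphi_Q(X_i^+)^2-\varphi_Q(X_i^-)^2\}/2$. Since $|\varphi_Q|\le1$, we have $\sum_id_i^2\le V$. Therefore, with $0/0=0$,
\[
|R-\sqrt V|\le\Gamma+\frac{|\sum_i\xi_id_i|}{\sqrt V},\qquad\mbox{so}\qquad\|R-\sqrt V\|_8\le c .
\]
Both $S/S_0$ and $S_0/S$ are at most $1+|R-\sqrt V|$, so their $L_8$ norms are bounded.

For fixed $x$, the average of $\psi(x,A_J)$ over the $(k-1)$-subsets $J$ that omit $i$ is within $c/N$ of $\int\psi(x,\cdot)\,dP_A^{k-1}$. Hence flipping $\xi_i$ changes $C$ by at most
\[
\frac kN\left\{|\varphi_{P_A}(X_i^+)|+|\varphi_{P_A}(X_i^-)|+\frac cN\right\}.
\]
The Efron--Stein inequality gives $\Var_\xi C\le c(V+\E_\xi\Gamma^2+1)/N^2\le cS_0^2$. Since $C$ is a polynomial of degree at most $k$ in $\xi$, hypercontractivity gives $\|C-C_0\|_8\le cS_0$ for $C_0=\E_\xi C$. The same bound holds for $Y$ by symmetry. Thus (b) holds, and we take $T$ from Lemma~\ref{lem:convert} with $\tau=1/2$.

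Now let the data be random. Apply~\eqref{eq:fact} conditionally on $A_i=x$, when the average law is $P+(\delta_x-P)/N$. This gives $\E\{\varphi_{P_A}(A_i)-\varphi_P(A_i)\}^2\le c/N$. Also, $\sum_i\varphi_P(A_i)^2$ has mean $N\sigma^2/k^2$ and variance at most $N\sigma^2/k^2$. It follows that
\[
\|R-\sqrt N\sigma/k\|_2\le c .
\]
So $\widehat\sigma=kR/\sqrt N$ has the stated property, and $\E S\le c(\sigma/\sqrt n+1/n)$. Hoeffding's expansion gives the same bound for $\E|C-\theta|$, and~\eqref{eq:tail} completes the proof.
\end{proof}

For the next lemma, let $Z$ be standard normal, and let $\chi$ be an independent standard logistic variable with distribution function $\Lambda$. Write $x_{\tau,\varepsilon}$ for the $\tau$-quantile of $Z+\varepsilon\chi$.

\begin{lemma}\label{lem:bet}
Let $Y_1,\ldots,Y_N$ be independent and identically distributed in $[0,1]$, with mean $\theta$, and independent of $\chi$. Given $\varepsilon>0$ and $w\ge2/\varepsilon$, there are estimators $T_\tau$, nonincreasing in $\tau\in(0,1)$, such that $\PP(T_\tau\le\theta)=\PP(T_\tau<\theta)=\tau$. For fixed $\varepsilon$ and $\tau$, along any sequence with $N\to\infty$, $N\Var(Y_1)/w^2\to1$ and $N/w^3\to0$,
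\[
\frac Nw\left(T_\tau-\overline Y\right)=\varepsilon\chi-x_{\tau,\varepsilon}+o_P(1).
\]
\end{lemma}
\begin{proof}
For $u\in[0,1]$, let $F(u,x)=\E\Lambda((x+\sqrt{1-u}\,Z)/\varepsilon)$. Then $F_u+F_{xx}/2=0$, and each partial derivative of $F$ is bounded. Since $|\Lambda''|\le\Lambda'$, we also have $|F_{xx}|\le F_x/\varepsilon$. Define $b(u,F(u,x))=F_x(u,x)$ and $b(u,0)=b(u,1)=0$. Then $b(u,\cdot)$ is nonnegative and $1/\varepsilon$-Lipschitz on $[0,1]$. For $t\in[-1,2]$, put
\[
\eta_i=\frac{t-Y_i}w,\qquad M_0(t)=\tau,\qquad M_i(t)=M_{i-1}(t)+b\left(\frac{i-1}N,M_{i-1}(t)\right)\eta_i .
\]
Because $|\eta_i|\le\varepsilon$, each update is a nondecreasing map of $[0,1]$ onto itself, and it is nondecreasing in $\eta_i$. So $M_N(t)$ lies in $[0,1]$, is continuous in $t$, and is nondecreasing in $t$ and $\tau$. Let
\[
T_\tau=\inf\{t\in[-1,2]:M_N(t)\ge\Lambda(\chi)\},\qquad\inf\emptyset=2 .
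\]
Then $\PP(T_\tau\le t)=\E M_N(t)$ for $-1\le t<2$. This is continuous in $t$. It equals $\tau$ at $t=\theta$, because $M_i(\theta)$ is a martingale.

For the expansion, fix $x$ and take $t=\theta+xw/N$. Then $\E\eta_i=x/N$, $\E\eta_i^2=(1+o(1))/N$ and $|\eta_i|\le2/w$, and also $w^2=O(N)$. Put
\[
e_i=M_i(t)-F(i/N,\,x_{\tau,\varepsilon}+\eta_1+\cdots+\eta_i),
\]
so that $e_0=0$ and $|e_i|\le1$. Taylor's formula and the equation for $F$ give $e_i=e_{i-1}+\delta_i\eta_i-\rho_i$. Here $\delta_i$ is determined by the past, $|\delta_i|\le|e_{i-1}|/\varepsilon$, and
\[
\rho_i=\tfrac12F_{xx}\cdot(\eta_i^2-1/N)+O(w^{-3}),
\]
with $F_{xx}$ evaluated at the previous step. Thus $\rho_i=O(w^{-2})$, and its mean given the past is $o(1/N)$, uniformly in $i$. Squaring gives
\[
\E e_i^2\le(1+c/N)\,\E e_{i-1}^2+o(1/N),
\]
and so $\E e_N^2\to0$.

With $Z_N=(N/w)(\overline Y-\theta)$, this says that $M_N(t)=\Lambda((x_{\tau,\varepsilon}+x-Z_N)/\varepsilon)+o_P(1)$. Since $\Lambda(\chi)$ is uniform and independent of the data, the events
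\[
\{(N/w)(T_\tau-\theta)\le x\}\quad\mbox{and}\quad\{Z_N+\varepsilon\chi-x_{\tau,\varepsilon}\le x\}
\]
agree with probability tending to one. This holds for every $x$, and $Z_N$ is tight. Applying it on a fine finite grid of values of $x$ proves the expansion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The implications (3) $\Rightarrow$ (1) $\Rightarrow$ (2) are immediate. Let $e_1,e_2,\ldots$ be an orthonormal basis of $\overline H$, and put $\Delta_n(h)=n^{-1/2}\sum_ih(X_i)$. Differentiability in quadratic mean gives
\[
\log(dQ_{n,h}^n/dP^n)=\Delta_n(h)-|h|^2/2+o_P(1)
\]
\citep[Lemma 25.14]{vdv98}. It also gives $\limsup_nd_{\mathrm{TV}}(Q_{n,h}^n,Q_{n,h'}^n)\le|h-h'|$, by subadditivity of the squared Hellinger distance.

\paragraph{(2) $\Rightarrow$ (4):}
The sequence $T_n=n^{r/2}\{\widehat\theta_n-\theta(P)\}$ is tight under $P$. Along a subsequence,
\[
(T_n,\Delta_n(e_1),\Delta_n(e_2),\ldots)\overset d\to(T,W_1,W_2,\ldots),
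\]
where $T$ is real valued and the $W_i$ are independent standard normal variables. Put $W(h)=\sum_i\langle h,e_i\rangle W_i$. Since $\E_P\Delta_n(h)^2=|h|^2$, approximation by finite sums shows that $(T_n,\Delta_n(h))\overset d\to(T,W(h))$ for every $h\in H$, along the same subsequence.

By Le Cam's third lemma \citep[Theorem 6.6]{vdv98} and~\eqref{eq:expansion}, the law of $n^{r/2}\{\widehat\theta_n-\theta(Q_{n,h})\}$ under $Q_{n,h}$ converges along this subsequence to the law of $T-\kappa(h)$ under $\PP_h$. Thus $\tau$-regularity gives the hypothesis of Lemma~\ref{lem:converse}, and $\kappa$ is of polynomial type.

\paragraph{(4) $\Rightarrow$ (3):}
We may replace $f$ in~\eqref{eq:type} by its symmetrized projection onto $\overline H^{\otimes m}$, which is nonzero. Let $q_d(x)=q(\sum_{i\le d}x_ie_i)$, and let $h^{(d)}$ be the vector of the first $d$ coordinates of $h$. If $\overline H$ is finite dimensional, keep $d$ equal to its dimension throughout. We have
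\[
q_d(h^{(d)})\to q(h),\qquad\|D^mq_d\|\to m!\,\|f\|>0,\qquad\|D^jq_d(h^{(d)})\|\le m!\,\|f\|\,|h|^{m-j}.
\]
Let $F_{d,h}$ be the distribution function of the estimator in Lemma~\ref{lem:gauss} for the polynomial $q_d$ and the mean $h^{(d)}$. By that lemma, for fixed $h$ and all large $d$, the functions $F_{d,h}$ are tight and uniformly Lipschitz, and $F_{d,h}(q_d(h^{(d)}))=\tau$.

Draw $T_{n,d}$ from $G_{q_d}(\cdot\mid\Delta_n(e_1),\ldots,\Delta_n(e_d))$. Under $Q_{n,h}$, the conditioning vector converges in law to $N(h^{(d)},I_d)$. By continuity of $G_{q_d}$, the distribution function of $T_{n,d}$ converges to $F_{d,h}$. The convergence is uniform, since $F_{d,h}$ is continuous.

Choose $d_n$ increasing so slowly that
\[
\sup_t\left|\PP_{Q_{n,h}}(T_{n,d_n}\le t)-F_{d_n,h}(t)\right|\to0
\]
for every $h$ in a countable dense subset of $H$. This extends to every $h\in H$, by the total variation bound above and the bound $\sup_t|F_{d,h}(t)-F_{d,h'}(t)|\le|h-h'|$. Hence $T_{n,d_n}$ is tight under $Q_{n,h}$. Each of its limit laws is continuous and gives mass $\tau$ to $(-\infty,q(h)]$.

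Finally, let $\rho(y)=ay_+^{r/m}-by_-^{r/m}$, and set
\[
\widehat\theta_n=\theta(P)+n^{-r/2}\rho(T_{n,d_n}).
\]
The map $\rho$ is continuous and nondecreasing, and $\rho(q(h))=\kappa(h)$. So $\widehat\theta_n$ is $\tau$-regular by~\eqref{eq:expansion}. If $a,b>0$, then $\rho$ is strictly increasing and the limit laws remain continuous. This proves the last claim.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $\widehat p_n$ be the Taylor polynomial of degree $m$ at $y=0$ of
\[
y\mapsto g(\widehat\mu_n+\widehat\Sigma_n^{1/2}y/\sqrt n),
\]
and draw $\widehat\theta_n$ from $G_{\widehat p_n}(\cdot\mid0)$. If $\widehat p_n$ is undefined or constant, draw $\widehat\theta_n$ from $N(0,1)$.

Take any sequence $P_n\in\mathcal P$, and write $\mu_n,\Sigma_n,\theta_n,\omega_n$ for the corresponding quantities. It suffices to show that every subsequence has a further subsequence along which $(\widehat\theta_n-\theta_n)/\omega_n$ converges to a continuous law with mass $\tau$ on $(-\infty,0]$. Put
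\[
g_n(y)=\frac{g(\mu_n+\Sigma_n^{1/2}y/\sqrt n)-\theta_n}{\omega_n}.
\]
By the definition of $\omega_n$, the vector of Taylor coefficients of $g_n$ at zero, of orders $1$ to $m$, is bounded and bounded away from zero. By compactness, $\omega_n\ge cn^{-m/2}$, so the derivatives of $g_n$ of order $m+1$ are $O(n^{-1/2})$ on bounded sets. Along a further subsequence, $g_n$ and its first $m$ derivatives therefore converge locally uniformly to those of a nonconstant polynomial $p$ of degree at most $m$, with $p(0)=0$.

Let $Z_n=\sqrt n\,\Sigma_n^{-1/2}(\widehat\mu_n-\mu_n)\overset d\to Z\sim N(0,I_d)$. The polynomial $(\widehat p_n-\theta_n)/\omega_n$ is the Taylor polynomial of $y\mapsto g_n(Z_n+\Sigma_n^{-1/2}\widehat\Sigma_n^{1/2}y)$. Its coefficients thus converge in law to those of $p(Z+\cdot)$. In particular, it is defined and nonconstant with probability tending to one. By~\eqref{eq:equiv} and the continuity in Lemma~\ref{lem:gauss}, for every $t$,
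\[
\PP_{P_n}(\widehat\theta_n\le\theta_n+t\omega_n)\to\E\,G_{p(Z+\cdot)}(t\mid0)=\E\,G_p(t\mid Z).
\]
By Lemma~\ref{lem:gauss} with $h=0$, the limit is a continuous distribution function that equals $\tau$ at $t=p(0)=0$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}
We describe two exact procedures and choose between them with a pilot sample.

The first procedure uses the estimator of Lemma~\ref{lem:U}, together with the HulC interval of \citet{kbw21} built from it. The range of $B$ such estimators, computed on disjoint batches of equal size, misses $\theta(P)$ with probability exactly $2^{1-B}$. Randomizing between $B=\lceil\log_2(2/\alpha)\rceil$ and $B-1$ makes this probability exactly $\alpha$. By Lemma~\ref{lem:U}, this procedure satisfies (1) and (2). We use it alone when $n$ is below a sufficiently large threshold.

For larger $n$, set aside $\lfloor\sqrt n\rfloor$ observations as a pilot sample, and compute $\widehat\sigma$ from them by Lemma~\ref{lem:U}. Uniformly in $P$,
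\begin{equation}\label{eq:pilot}
\E_P|\widehat\sigma-\sigma(P)|\le cn^{-1/4}.
\end{equation}
The second procedure divides the remaining data into $N$ batches of size $L=\lceil\log n\rceil$, discarding fewer than $L$ observations. Let $Y_j$ be the U-statistic of batch $j$. Apply Lemma~\ref{lem:bet} with $w=\widehat\sigma\sqrt{N/L}$, and report $T_{1/2}$ and $[T_{1-\alpha/2},T_{\alpha/2}]$. Whenever $w\ge2/\varepsilon$, this procedure satisfies (1) conditionally on the pilot sample. Indeed, the two ways of missing $\theta(P)$ are disjoint, and each has probability $\alpha/2$.

Let $\varepsilon_n\to0$ with $\varepsilon_n\ge n^{-1/8}$. If $\widehat\sigma\ge\varepsilon_n$, use the second procedure with $\varepsilon=\varepsilon_n$. This is allowed, since then $w\ge2/\varepsilon_n$ for large $n$. Otherwise, apply the first procedure to the observations outside the pilot sample. Conditioning on the pilot sample proves (1).

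It remains to choose $\varepsilon_n$ so that (2) and (3) hold. Fix $\varepsilon>0$, and consider any sequence of distributions with $\sigma=\sigma(P_n)\ge\varepsilon/2$. Hoeffding's expansion and $NL/n\to1$ give
\[
\Var(Y_1)=\sigma^2/L+O(L^{-2}),\qquad\sqrt n(\overline Y-U_n)\overset p\to0 .
\]
By~\eqref{eq:pilot}, $\widehat\sigma/\sigma\overset p\to1$. Hence $N\Var(Y_1)/w^2\to1$, $N/w^3\to0$ and $(N/w)\sigma/\sqrt n\to1$ in probability. Apply Lemma~\ref{lem:bet} conditionally on the pilot sample, along almost surely convergent subsequences. For $\tau\in\{\alpha/2,1/2,1-\alpha/2\}$, we obtain
\[
\frac{\sqrt n}{\sigma(P)}(T_\tau-U_n)-\varepsilon\chi+x_{\tau,\varepsilon}\overset p\to0,\qquad\mbox{uniformly over }\{P:\sigma(P)\ge\varepsilon/2\}.
\]
By a diagonal argument, the same holds with $\varepsilon=\varepsilon_n$ if $\varepsilon_n\to0$ slowly enough. Since $x_{\tau,\varepsilon_n}\to\Phi^{-1}(\tau)$,
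\begin{equation}\label{eq:efficient}
T_\tau=U_n-\{\Phi^{-1}(\tau)+o_P(1)\}\frac{\sigma(P)}{\sqrt n},\qquad\mbox{uniformly over }\{P:\sigma(P)\ge\varepsilon_n/2\}.
\end{equation}

If $\sigma(P)<\varepsilon_n/2$, then by~\eqref{eq:pilot} the second procedure is used with probability at most $cn^{-1/8}$. If $\sigma(P)\ge\varepsilon_n/2$, both procedures have the rate in (2), by Lemma~\ref{lem:U}, \eqref{eq:efficient} and Hoeffding's expansion. This proves (2). For fixed $P$ with $\sigma(P)>0$, the second procedure is used with probability tending to one, and~\eqref{eq:efficient} proves (3).\qed

\section{Summary and Conclusions}
We proved that a functional with a homogeneous local expansion has a locally median regular estimator at the optimal rate exactly when its leading term is of polynomial type. This is the analogue of the classical differentiability theorem, with a kernel $f\in L_2(P^m)$ in place of the influence function. The same condition governs one-sided confidence bounds at every level that are neither liberal nor conservative. The construction is uniform over the model for smooth functions of a finite dimensional parameter, and it is exact in finite samples for U-statistic parameters with bounded kernels.

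Several questions remain. The estimators are randomized, and those from Lemma~\ref{lem:convert} have Cauchy tails and large constants, so they are not proposed for routine use. We do not know the best possible concentration of a median regular estimator when $m\ge2$. Finally, Theorem~\ref{thm:main} is local and assumes~\eqref{eq:expansion}. A characterization that is uniform over the model for arbitrary functionals remains open.

\end{document}
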